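\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[a4paper,inner=2.5cm,outer=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal Gevrey smoothing effect for the Prandtl equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

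\begin{abstract}
Li, Wu and Xu considered monotone solutions of the two-dimensional Prandtl equation whose vorticity is comparable to $\jp y^{-\sigma}$ and whose tangential derivative decays exponentially. They proved that such solutions are of Gevrey class $3(1+\sigma)$ in the tangential variable at positive times. We lower the index to $1+\sigma$ under weaker hypotheses, and we show that under these hypotheses it cannot be lowered further. More generally, if the tangential variation decays like $e^{-cy^\theta}$ with $0<\theta\le2$, the optimal index is $1+\sigma/\theta$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the regularity, at positive times, of monotone solutions to the Prandtl boundary layer equation with uniform outflow:
\begin{equation}\label{prandtl}
\left\{\begin{array}{l}
u_t+uu_x+vu_y-u_{yy}=0,\quad (t,x,y)\in\,]0,T[\,\times\RR^2_+,\\
u_x+v_y=0,\\
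u|_{y=0}=v|_{y=0}=0,\quad \lim_{y\to+\infty}u=1.
\end{array}\right.
\end{equation}
By a classical solution we mean one with $u\in C^1([0,T]\times\overline{\RR^2_+})$ and $u_{yy}$ continuous.

The equation has no diffusion in $x$, and $v=-\int_0^yu_x$ costs one $x$-derivative. Without a structural assumption, the linearized problem is ill-posed in Sobolev spaces \cite{GD}, while \eqref{prandtl} is well-posed for data of Gevrey class $2$ \cite{DG}. When $u_y>0$, local solutions were constructed by Oleinik \cite{OS} with the Crocco transformation, and later in \cite{AWXY,MW} by energy methods. Global weak solutions are studied in \cite{XZ,XZZ}. Recently Jia, Lei and Yuan \cite{JLY} proved $C^\infty$ regularity up to the boundary and global existence of classical solutions.

Monotonicity also yields quantitative smoothing. Recall that a function is of Gevrey class $G^s$ in $x$ if its $m$-th derivative is bounded by $L^{m+1}(m!)^s$. For a passive scalar in a strictly monotone shear flow in a bounded channel, smoothing holds in $G^s$ for every $s>3/2$; see \cite{ABN}, and \cite{BCZ} for earlier results. For \eqref{prandtl} the shear degenerates at infinity. Li, Wu and Xu \cite{LWX} assumed, with $\jp y=(1+y^2)^{1/2}$, that
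\begin{equation}\label{mono}
C_*^{-1}\jp y^{-\sigma}\le \p_yu\le C_*\jp y^{-\sigma},\qquad
|\p_y^2u|+|\p_y^3u|\le C_*\jp y^{-\sigma-1},
\end{equation}
and that
\begin{equation}\label{old}
\|e^{2cy}\p_xu\|_{L^\infty([0,T];H^{N_0}(\RR^2_+))}\le C_0
\end{equation}
for some $N_0\ge7$, together with a similar bound for $\p_x\p_yu$. They proved that $u(t)$ is of class $G^{3(1+\sigma)}$ in $x$ for $t>0$. To our knowledge this index has not been improved since.

Our main result is the following. Note that \eqref{mono} and $u\to1$ force $\sigma>1$.

\begin{theorem}\label{main}
Let $0<T\le1$, $\sigma>1$ and $0<\theta\le2$. Let $u$ be a classical solution of \eqref{prandtl} such that
\begin{enumerate}[\quad (i)]
\item the bounds \eqref{mono} hold on $[0,T]\times\RR^2_+$;
\item for some $c,C_0>0$,
\begin{equation}\label{new}
\Big\|e^{c\jp y^\theta}\p_y\Big(\frac{\p_xu}{\p_yu}\Big)\Big\|_{L^\infty([0,T];H^1(\RR^2_+))}\le C_0 .
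\end{equation}
\end{enumerate}
Then there is a constant $L$, depending only on $\sigma,\theta,c,C_*,C_0$, such that for all $m\ge1$ and $0<t\le T$,
\begin{equation}\label{est}
\Big\|\sup_{y>0}\,\jp y^{\sigma}|\p_x^mu(t,\cdot,y)|\Big\|_{L^2(\RR)}\le t^{-2(m-1)}L^m\,(m!)^{1+\sigma/\theta}.
\end{equation}
If the supremum is restricted to $0<y\le y_0$, the exponent $1+\sigma/\theta$ can be replaced by $1+\sigma/2$, with $L$ depending also on $y_0$.
\end{theorem}

In particular, the estimate of \cite{LWX} holds with the index divided by three.

\begin{corollary}\label{cor}
Let $T\le1$, and let $u$ be a classical solution satisfying \eqref{mono} and \eqref{old} with $N_0\ge2$. For every $0<\tilde c<2c$ there is $L$ such that, for $m>N_0+1$ and $0<t\le T$,
\[
\|e^{\tilde cy}\p_x^mu(t)\|_{L^2(\RR^2_+)}\le t^{-3(m-N_0-1)}L^m(m!)^{1+\sigma}.
\]
\end{corollary}

The index in \eqref{est} is optimal for the nonlinear equation, even without the weight and locally in $x$.

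\begin{theorem}\label{sharp}
Let $\sigma>1$ and $0<\theta\le2$. There is a classical solution of \eqref{prandtl} on $[0,1]$, satisfying \eqref{mono} and \eqref{new}, with the following property. For every rational $t\in\,]0,1]$, every $s<1+\sigma/\theta$ and every $L$, each of the inequalities
\begin{equation}\label{fail}
\sup_{|x|\le1,\ y>0}|\p_x^mu(t,x,y)|\le L^m(m!)^s,\qquad
\|\p_x^mu(t)\|_{L^2(\RR^2_+)}\le L^m(m!)^s
\end{equation}
fails for some $m\ge1$.
\end{theorem}

\begin{remark}
1) Replacing \eqref{old} by \eqref{new} is more than a technical gain, because \eqref{mono} and \eqref{old} (with $N_0\ge7$) force $\int_0^\infty u_x\,dy\equiv0$. Indeed, differentiate \eqref{prandtl} in $x$ and integrate against a test function $\phi(t,x)\ge0$. Every term other than $\iint\phi\,v_xu_y$ decays exponentially in $y$. That term is of size $\jp y^{-\sigma}$ if $v_x(t,x,\infty)$ has a strict sign on the support of $\phi$. Hence $v(t,\cdot,\infty)\in L^2(\RR)$ is constant, and so it is zero. Condition \eqref{new} imposes no such constraint: it holds for the solutions issued from a whole ball of data (Lemma \ref{exist}). Theorem \ref{sharp} concerns the class (i)--(ii). We make no claim of optimality in the constrained subclass \eqref{old}.

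\smallskip
2) The index has a simple heuristic explanation. At height $y$ the solution behaves like a function analytic in $x$ with radius $y^{-\sigma}$. The amplitude of the frequency $\xi$ is then at most $\exp(-cy^\theta-c|\xi|y^{-\sigma})$, whose maximum in $y$ is $\exp(-c'|\xi|^{\theta/(\theta+\sigma)})$.

\smallskip
3) Several tools are borrowed. The quantity in \eqref{new} is the good unknown of \cite{AWXY,MW}, and weights depending on the order of differentiation are used in \cite{LWX}. Differentiation along a time-weighted combination of $\p_x$ and the diffusive direction was used for the Landau equation by Cao, Li and Xu \cite{CLX}; we organize it by a parameter trick in the spirit of \cite{An}. Lemma \ref{poincare} is a variant of the Poincar\'e inequalities in \cite{ABN}. The frequency cascade in Section \ref{s6} resembles the echo chains of \cite{DM}. The new point in the upper bound is a direction that is tangent to the wall and produces a \emph{damping} of size $m/t$ away from it. Subellipticity is then needed only near the wall, where the shear is not degenerate.
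\end{remark}

Section \ref{s2} proves Theorem \ref{main} and Corollary \ref{cor} from four auxiliary statements. These are established in Section \ref{s3} (the subelliptic estimate), Section \ref{s4} (the auxiliary function and the weight) and Section \ref{s5} (the nonlinear terms). Theorem \ref{sharp} is proved in Section \ref{s6}. The equations used along the way are derived in the appendix.

\section{Proof of the main theorem}\label{s2}

In Sections \ref{s2}--\ref{s5}, $C$ denotes constants depending only on $\sigma,\theta,c,C_*,C_0$. For $z\in\RR$ put
\[
U(z)=c_\sigma\int_0^z\jp r^{-\sigma}dr,\qquad V=|U|,\qquad b=\frac{U''}{U'},\qquad \chi=\frac U{U'},
\]
where $c_\sigma$ is chosen so that $U(+\infty)=1$. We use a normalized Crocco transformation: the variable $z\ge0$ and the auxiliary function $h$ are defined by
\begin{equation}\label{crocco}
U(z)=u(t,x,y),\qquad h(t,x,z)=\frac{\p_yu(t,x,y)}{U'(z)},\qquad\text{so that}\quad y=Y(t,x,z):=\int_0^z\frac{dz'}{h}.
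\end{equation}
We extend $h$ evenly in $z$. As shown in the appendix, it satisfies
\begin{equation}\label{heq}
h_t+Vh_x=h^2(h_{zz}+bh_z+b'h)\qquad\text{in }\Omega=\,]0,T[\,\times\RR_x\times\RR_z .
\end{equation}

For $\tau\ge1$ let $\|f\|_{H^k_\tau}=\|(\tau-\p_z^2)^{k/2}f\|_{L^2(\RR_z)}$ and $\|f\|_{P_\tau}=\|f\|_{L^\infty_tH^1_\tau}+\|f\|_{L^2_tH^2_\tau}$. In mixed norms the rightmost norm is taken first. Solutions are measured by $\|F\|_{\cX_\tau}=\cN_0(F)+\cN_1(F)+\cN_2(F)$, where
\[
\cN_0(F)=\|F\|_{L^\infty_xP_\tau},\qquad \cN_1(F)=\|F_x\|_{L^2_xP_\tau},\qquad
\cN_2(F)=\|F_{xx}\|_{L^\infty_tL^2_{x,z}}+\|F_{xx}\|_{L^2_{t,x}H^1_\tau}.
\]
Source terms are measured by
\[
\|Z\|_{\cY_\tau}=\|Z\|_{L^\infty_xL^2_{t,z}}+\|Z\|_{L^\infty_{t,x}H^{-1}_\tau}+\|Z_x\|_{L^2(\Omega)}+\|Z_{xx}\|_{L^2_{t,x}H^{-1}_\tau},
\]
which is nonincreasing in $\tau$. The next lemma, proved in Section \ref{s4}, starts the induction.

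\begin{lemma}\label{init}
We have $C^{-1}\le h\le C$ and $|h_z|+|h_{zz}|\le C\jp z^{-1}$. Moreover, for $\tau=1$ and some $c_1\ge C^{-1}$,
\[
\|e^{c_1\jp z^\theta}h_x\|_{L^\infty_tH^1(\RR^2)}+\cN_1(h)+\cN_2(h)\le C .
\]
\end{lemma}

Let $B_0=3/U(1)$, and fix parameters $B\in[B_0,2B_0]$ and $R\ge1$. We consider the coefficients of the formal Taylor series
\begin{equation}\label{series}
\tilde h=h\big(t,\,x+\lambda t^2,\,z+\lambda Bt\chi(z)\big)=\sum_{m\ge0}\lambda^mh_m,\qquad
h_m=\sum_{j+k=m}\frac{t^{2j}(Bt\chi)^k}{j!\,k!}\,\p_x^j\p_z^kh .
\end{equation}
With a constant $K\ge1$ to be fixed in Proposition \ref{sub}, we introduce the weight and the weighted unknowns
\[
\mu=e^{-Kt}(R^2+z^2)^{-\sigma/2},\qquad F_m=\mu^mh_m,\qquad E_0=1,\qquad E_m=\|F_m\|_{\cX_{Km}}\quad(m\ge1).
\]
Then $\mu^m\p_zh_m=D_mF_m$, where $D_m=\p_z+m\psi$ and $\psi=\sigma z/(R^2+z^2)$. We consider only $m\le R^2$, so that
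\begin{equation}\label{psi}
m\|\psi\|_{W^{2,\infty}}\le Cm/R\le C\sqrt m,\qquad \mu\le R^{-\sigma}\le m^{-1/2}.
\end{equation}
Set $q=2h(h_{zz}+bh_z)+3b'h^2$ and
\[
\cM_m=h^2(D_m^2+bD_m)+q,\qquad \cP_m=\p_t+V\p_x+Km-\cM_m+\frac mt(BV-2).
\]
The following two propositions are proved in Sections \ref{s5} and \ref{s3} respectively.

\begin{proposition}\label{nonlin}
Let $1\le m\le R^2$, and suppose that $E_n<\infty$ for all $n<m$. Then
\begin{equation}\label{weak}
t^{-1}F_m\in L^\infty_{t,x}L^2_z\cap L^\infty_xL^2_tH^1_z,\qquad
t^{-1}\p_xF_m\in L^\infty_tL^2_{x,z}\cap L^2_{t,x}H^1_z,
\end{equation}
and
\begin{equation}\label{system}
\cP_mF_m=\cZ_m,\qquad \frac mtF_m=t\mu\,\p_xF_{m-1}+S_m,
\end{equation}
where the quantity
\[
\Gamma_m=\|\cZ_m\|_{\cY_{Km}}+\sqrt m\,\|\p_xF_{m-1}\|_{H^1_xL^2_{t,z}}+\|S_m\|_{L^\infty_xL^2_{t,z}}+\|\p_xS_m\|_{H^1_xL^2_{t,z}}
\]
satisfies
\begin{equation}\label{conv}
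\Gamma_m\le\sum_{\substack{k+i+j+n=m\\ i,j,n<m}}C^{k+1}E_iE_jE_n .
\end{equation}
\end{proposition}

\begin{proposition}\label{sub}
There is $K$, depending only on $\sigma,\theta,c,C_*,C_0$, with the following property. If $1\le m\le R^2$ and $F_m$ satisfies \eqref{weak} and \eqref{system} with $\Gamma_m<\infty$, then $E_m\le C\,\Gamma_m$.
\end{proposition}

\noindent{\bf The induction.}
By the two propositions, for $1\le m\le R^2$ the number $E_m$ is finite and bounded by the right side of \eqref{conv}, with a larger $C$. Consider the equation
\[
e=\frac{C}{1-C\lambda}(1+e)^3-C(1+3e).
\]
Its right side and the $e$-derivative of its right side vanish at $(\lambda,e)=(0,0)$. So it has a solution $e=\sum_{m\ge1}e_m\lambda^m$ holomorphic near $0$. With $e_0=1$, the $e_m$ satisfy the same recursion as the $E_m$, with equality. Hence
\begin{equation}\label{Em}
E_m\le e_m\le C^m\qquad(1\le m\le R^2),
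\end{equation}
uniformly in $R$ and $B$. In Section \ref{s4} we deduce the following from \eqref{Em}. For $z>0$ and $\gamma=(j,k)$ write
\[
d(z)=\min(z,1),\qquad \nabla^\gamma=t^{2j+k}d(z)^k\p_x^j\p_z^k .
\]

\begin{lemma}\label{gev}
Let $s=1+\sigma/\theta$ and $0<t\le T$. There is a function $\Theta(x)$ with $\|\Theta\|_{L^2}+t\|\Theta\|_{L^\infty}\le C$ such that, for all $\gamma$ and $z>0$,
\[
|\nabla^\gamma h|\le C^{|\gamma|+1}(|\gamma|!)^s,\qquad
|\nabla^\gamma h_x|\le\Theta(x)\jp z^{-2}C^{|\gamma|}(|\gamma|!)^s .
\]
For $0<z\le z_0$ the same holds with $s=1+\sigma/2$ and constants depending on $z_0$.
\end{lemma}

\begin{proof}[{\bf End of the proof of Theorem \ref{main}}]
Fix $t$. In the variables $(x,z)$, differentiation in $x$ at fixed $y$ is $\p_x+a\p_z$, where $a=-hY_x$. Thus
\[
\p_x^{m+1}u=(\p_x+a\p_z)^m(U'a).
\]
Pointwise Gevrey bounds are stable under products and reciprocals, so $(1/h)_x$ obeys the same bounds as $h_x$. Next,
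\[
\nabla^{(j,0)}Y_x=\int_0^z\nabla^{(j,0)}(1/h)_x\,dz',\qquad
\nabla^{(j,k)}Y_x=t\,d(z)\,\nabla^{(j,k-1)}(1/h)_x\quad(k\ge1).
\]
Since $|U^{(k+1)}|\le C^kk!\,U'$, we obtain
\[
|\nabla^\gamma a|+\jp z^\sigma|\nabla^\gamma(U'a)|\le\Theta(x)\,d(z)\,C^{|\gamma|+1}(|\gamma|!)^s .
\]

Given $(x_1,z_1)$, put $x=x_1+t^2x'$ and $z=z_1+t\,d(z_1)z'$. Then
\[
t^2(\p_x+a\p_z)=\p_{x'}+a_1\p_{z'},\qquad a_1=ta/d(z_1).
\]
Because $t\Theta\le C$, the derivatives of $a_1$ of order $n$ at the origin are bounded by $C^{n+1}(n!)^s$. Those of $U'a$ obey the same bound multiplied by $M=\Theta(x_1)\jp{z_1}^{-\sigma}$. It follows that, at the origin,
\[
|(\p_{x'}+a_1\p_{z'})^m(U'a)|\le MC^{m+1}(m!)^s .
\]
Indeed, we may replace both functions by their Taylor polynomials of degree $m$. As $(n!)^s\le n!\,m^{(s-1)n}$ for $n\le m$, a dilation by the factor $m^{s-1}$ reduces the claim to $s=1$. In that case it is Cauchy's inequality along the flow of a holomorphic vector field.

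Since $y$ and $z$ are comparable, we have proved
\[
|\p_x^{m+1}u|\le\Theta(x)\jp y^{-\sigma}t^{-2m}C^{m+1}(m!)^s,
\]
which gives \eqref{est}. The argument at height $z_1$ uses only the bounds for $z\le z_1$, so it also gives the statement on strips.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
We have $\p_y(u_x/u_y)=u_{xy}/u_y-u_xu_{yy}/u_y^2$. Differentiate once more and use \eqref{mono}, \eqref{old} and the embeddings $H^2\subset L^\infty$, $H^1\subset L^4$. This gives \eqref{new} with $\theta=1$. Let $n=N_0+1$ and $k=m-n\ge1$, and fix an integer $l\ge2N_0$ with $2c(1-1/l)\ge\tilde c$. By Plancherel's theorem in $x$, H\"older's inequality and \eqref{est},
\[
\|e^{\tilde cy}\p_x^mu\|_{L^2}\le\|e^{2cy}\p_x^nu\|_{L^2}^{1-1/l}\|\p_x^{n+lk}u\|_{L^2}^{1/l}
\le L^mt^{-2k-2N_0/l}(m!)^{1+\sigma}.
\]
Finally $2k+2N_0/l\le3k$.
\end{proof}

\section{Subelliptic estimate}\label{s3}

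In this section we prove Proposition \ref{sub}. The constants $C$ do not depend on $K$ or $\tau$. We start with product estimates. Let $\|a\|_M=\|a\|_{L^\infty_z}+\|a_z\|_{L^2_z+L^\infty_z}$ and
\[
\|a\|_{\cA}=\|a\|_{L^\infty_{t,x}M}+\|a_x\|_{L^2_xL^\infty_tH^1_z}+\|a_x\|_{L^\infty_{t,x}L^2_z}+\|a_{xx}\|_{L^2_{t,x}H^1_z}.
\]

\begin{lemma}\label{prod}
The space $\cA$ is an algebra, and $\|aZ\|_{\cY_\tau}\le C\|a\|_\cA\|Z\|_{\cY_\tau}$. More precisely, if $\|a\|_\cA\le1$, then
\begin{equation}\label{p1}
\begin{gathered}
\|a_xZ\|_{L^2(\Omega)}\le C\|Z\|_{L^\infty_xL^2_{t,z}},\qquad
\|a_xZ_x\|_{L^2_{t,x}H^{-1}_\tau}\le C\|Z_x\|_{L^2(\Omega)},\\
\|a_{xx}Z\|_{L^2_{t,x}H^{-1}_\tau}\le C\|Z\|_{L^\infty_{t,x}H^{-1}_\tau}.
\end{gathered}
\end{equation}
Moreover, for $n\le\min(\tau,R^2)$,
\begin{equation}\label{p2}
\|F\|_\cA+\tau^{1/4}\|F_x\|_{L^\infty_{t,x}L^2_z}+\sum_{l=0}^2\tau^{1-l/2}\|D_n^lF\|_{\cY_\tau}\le C\|F\|_{\cX_\tau}.
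\end{equation}
\end{lemma}

\begin{proof}
In one variable, $\|f\|_{L^\infty}\le C\|f\|_{H^1_\tau}$ and $\|af\|_{H^1_\tau}\le C\|a\|_M\|f\|_{H^1_\tau}$. By duality, $\|f\|_{H^{-1}_\tau}\le C\|f\|_{L^1}$ and $\|af\|_{H^{-1}_\tau}\le C\|a\|_M\|f\|_{H^{-1}_\tau}$. With H\"older's inequality these give \eqref{p1}, and then the bound for $aZ$. For the algebra property one also uses $a_x\in H^1_xL^2_tH^1_z\subset L^\infty_xL^2_tH^1_z$. Finally
\[
\|F_x\|^2_{L^\infty_{t,x}L^2_z}\le2\|F_x\|_{L^\infty_tL^2_{x,z}}\|F_{xx}\|_{L^\infty_tL^2_{x,z}}\le2\tau^{-1/2}\cN_1(F)\cN_2(F),
\]
and the rest of \eqref{p2} follows from the definitions and \eqref{psi}.
\end{proof}

We shall also use the standard parabolic estimate at fixed $x$. If $f\in L^2_tH^1_z$, then
\begin{equation}\label{par}
\|f\|_{P_\tau}\le C\|f(0)\|_{H^1_\tau}+C\|f_t+\tau f-h^2f_{zz}\|_{L^2_{t,z}}
\end{equation}
whenever the right side is finite. For strong solutions, multiply first by $-f_{zz}$ and then by $\tau f$. A weak solution coincides with the strong one because $h_z$ is bounded.

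\begin{lemma}\label{poincare}
Let $\nu=|\xi|^{2/3}\ge1$, and let $I$ be an interval of length at least $1/\nu$. For $g\in L^2(I;H^1(\RR_z))$,
\[
\sqrt\nu\,\|g\|_{L^2(I\times[-1,1])}\le C\|g_z\|_{L^2(I\times\RR)}+C\|(\p_t+i\xi V)g\|_{L^2(I;H^{-1}_\nu)} .
\]
\end{lemma}

\begin{proof}
Write $(\p_t+i\xi V)g=\sqrt\nu f_0+\p_zf_1$, with $f_0$ and $f_1$ bounded in $L^2$ by the last norm. By symmetry it is enough to consider $I\times[0,1]$. Cover it, with bounded overlap, by subrectangles of size $\nu^{-1}\times\nu^{-1/2}$. Rescale one of them to the unit square, and multiply by a unimodular function of $t$. The equation becomes
\[
g_t+iW(z)g=\nu^{-1/2}(f_0+\p_zf_1),\qquad W(0)=0,\quad C^{-1}\le|W'|\le C .
\]
It suffices to show, with $L^2$ norms on the square, that $\|g\|\le C\delta$, where $\delta=\|g_z\|+\nu^{-1/2}(\|f_0\|+\|f_1\|)$.

Let $a(t)$ be the mean of $g$ in $z$, so that $\|g-a\|\le\delta$. Take smooth probability densities $\phi_1,\phi_2$ supported in $]0,\frac13[$ and $]\frac23,1[$, and put $a_j=\int g\phi_j\,dz$ and $w_j=\int W\phi_j\,dz$. Then $a_j-a$ and $a_j'+iw_ja_j$ are $O(\delta)$ in $L^2(0,1)$. Hence $a=\alpha_je^{-iw_jt}+O(\delta)$ for $j=1,2$, with constants $\alpha_j$. Since $C^{-1}\le|w_1-w_2|\le C$, the two exponentials are uniformly linearly independent in $L^2(0,1)$. So $\alpha_j=O(\delta)$, and the claim follows.
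\end{proof}

\begin{proof}[Proof of Proposition \ref{sub}]
Put $\tau=Km$, and drop the index $m$ from $F,\cM,\cP,\cZ,S,\Gamma$.

\smallskip
{\it Step 1) The operator $\cM$.} By Lemma \ref{init} and \eqref{psi},
\[
|\cM f-h^2f_{zz}|\le C(\sqrt m|f_z|+m|f|).
\]
So $\cM-h^2\p_z^2$ has norm $O(K^{-1/2})$ from $H^2_\tau$ to $L^2$ and from $H^1_\tau$ to $H^{-1}_\tau$. For large $K$, \eqref{par} therefore holds with $\cM$ in place of $h^2\p_z^2$, and
\begin{equation}\label{coer}
((\tau-\cM)f,f)_{L^2_z}\ge C^{-1}\|f\|^2_{H^1_\tau},\qquad \|(\tau-\cM)f\|_{H^{-1}_\tau}\le C\|f\|_{H^1_\tau}.
\end{equation}
Lemma \ref{init} gives $h\in\cA$ and $h_z,h_{zz}\in\cY_1$. Hence $h^2\in\cA$ and $q\in\cY_1$. By Lemma \ref{prod}, the commutator $\cM'=[\p_x,\cM]=(h^2)_x(D_m^2+bD_m)+q_x$ satisfies
\begin{equation}\label{comm}
\begin{gathered}
\|\cM'f\|_{L^2(\Omega)}\le C\cN_0(f),\\
\|\cM'f_x\|_{L^2_{t,x}H^{-1}_\tau}+\|\p_x(\cM'f)\|_{L^2_{t,x}H^{-1}_\tau}\le C\big(\cN_0+\cN_1+K^{-1/4}\cN_2\big)(f).
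\end{gathered}
\end{equation}
Here $\cN_2$ enters only through $q_xf_x$, which is estimated in $L^2_{t,x}L^1_z$ by \eqref{p2}.

\smallskip
{\it Step 2) Regularization.} Let $\cI=(1+\eps\p_x)^{-1}$, which is convolution with the probability density $\eps^{-1}e^{-x/\eps}1_{x>0}$, and let $f=\cI F$. From $\cM F=(1+\eps\p_x)\cM f-\eps\cM'f$ and $\eps\p_x\cI=1-\cI$ we get
\begin{equation}\label{three}
\begin{gathered}
\cP f=\cI\cZ-\eps\cI\cM'f,\qquad \cP f_x=\cI(\cZ_x+\cM'f),\\
\cP f_{xx}=\Phi:=\cI\p_x(\cZ_x+\cM'f)+\cM'f_x .
\end{gathered}
\end{equation}
By the second identity in \eqref{system},
\begin{equation}\label{sing}
\Big\|\frac mtF\Big\|_{L^\infty_xL^2_{t,z}}+\Big\|\frac mtF_x\Big\|_{L^2(\Omega)}\le C\Gamma,
\end{equation}
and the same holds for $f$.

We check that $\cN_i:=\cN_i(f)$ is finite for $i=0,1,2$. Since $f_{xx}=(F_x-f_x)/\eps$, \eqref{weak} gives $\cN_2<\infty$ and $\|f_{xx}(t)\|_{L^2}=O(t)$. Next apply \eqref{par} to $F$, treating $VF_x$ and $\frac mt(BV-2)F$ as sources. This gives $F\in L^\infty_xP_\tau+L^2_xP_\tau$, so $\cN_0<\infty$. The same argument for the equation of $f_x$, with \eqref{comm}, gives $\cN_1<\infty$.

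\smallskip
{\it Step 3) The lower norms.} Apply \eqref{par} in this way to the first two equations in \eqref{three}. The operator $\eps\cI$ maps $L^2_x$ to $L^\infty_x$ with norm at most $\sqrt\eps$, and $\|f_x\|_{H^1_xL^2_{t,z}}\le K^{-1/2}(\cN_1+\cN_2)$. With \eqref{comm} and \eqref{sing} we obtain
\[
\cN_0\le C\Gamma+CK^{-1/2}(\cN_1+\cN_2)+C\sqrt\eps\,\cN_0,\qquad
\cN_1\le C\Gamma+C\cN_0+CK^{-1/2}\cN_2 .
\]
For large $K$ and small $\eps$ it follows, using \eqref{comm} again, that
\begin{equation}\label{low}
\cN_0+\cN_1+\|\Phi\|_{L^2_{t,x}H^{-1}_\tau}\le C\Gamma+CK^{-1/4}\cN_2 .
\end{equation}

\smallskip
{\it Step 4) The energy estimate.} Let $g=f_{xx}$ and $\mathcal E=\cN_2+\|\sqrt{m/t}\,g\|_{L^2(\Omega)}<\infty$. By the choice of $B_0$,
\[
BV-2\ge1-3\cdot1_{|z|\le1}.
\]
Multiply $\cP g=\Phi$ by $g$; this is justified by mollifying in $x$. The transport term vanishes, and \eqref{coer} gives
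\begin{equation}\label{energy}
\mathcal E\le C\|\Phi\|_{L^2_{t,x}H^{-1}_\tau}+C\|\sqrt{m/t}\,g\|_{L^2(\Omega\cap\{|z|\le1\})}.
\end{equation}

\smallskip
{\it Step 5) The region near the wall.} Take the Fourier transform in $x$ and put $\nu=|\xi|^{2/3}$. Consider first the set
\[
\mathsf H=\{(t,\xi):\ \nu\ge2\tau/T,\ \ \tau/\nu\le t\le T\}.
\]
On $\mathsf H$ we have $\nu\ge\tau$ and $m/t\le\nu/K$, and its time sections have length at least $T/2\ge1/\nu$. Moreover
\[
\|(\p_t+i\xi V)\hat g\|_{H^{-1}_\nu}\le\|\hat\Phi\|_{H^{-1}_\tau}+\|((\tau-\cM)g)^\wedge\|_{H^{-1}_\tau}+C\sqrt{m/t}\,\|\hat g\|_{L^2_z}.
\]
Lemma \ref{poincare}, Plancherel's theorem and \eqref{coer} yield
\[
\|\sqrt{m/t}\,\hat g\|_{L^2(\mathsf H\times[-1,1])}\le CK^{-1/2}\big(\mathcal E+\|\Phi\|_{L^2_{t,x}H^{-1}_\tau}\big).
\]

Outside $\mathsf H$ we have $|\xi|\le(2Km/t)^{3/2}$. There the second identity in \eqref{system} and the bound $\mu\le m^{-1/2}$ give
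\begin{align*}
\sqrt{m/t}\,|\hat g|&\le\sqrt{t/m}\,\big(t\mu|\xi|\,|\widehat{\p_x^2F_{m-1}}|+|\widehat{S_{xx}}|\big)\\
&\le(2K)^{3/2}\sqrt m\,|\widehat{\p_x^2F_{m-1}}|+|\widehat{S_{xx}}| .
\end{align*}
The $L^2$ norm of the right side is at most $CK^{3/2}\Gamma$. Together with \eqref{low} and \eqref{energy}, this proves
\[
\mathcal E\le CK^{3/2}\Gamma+CK^{-1/4}\mathcal E .
\]
We fix $K$ so large that the last term is absorbed. Then $\|f\|_{\cX_\tau}\le CK^{3/2}\Gamma$, and it remains to let $\eps\to0$.
\end{proof}

\section{Properties of the auxiliary function and of the weight}\label{s4}

\begin{proof}[Proof of Lemma \ref{init}]
Let $\omega=u_y$. By \eqref{mono}, $1-u$ is comparable to $\jp y^{1-\sigma}$, while $1-U(z)$ is comparable to $\jp z^{1-\sigma}$. So $\jp y$ and $\jp z$ are comparable, and $C^{-1}\le h\le C$. Since $\p_y=h\p_z$,
\begin{equation}\label{dict1}
h_z+bh=\omega_y/\omega,\qquad h\,\p_z(h_z+bh)=\p_y(\omega_y/\omega).
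\end{equation}
This gives the bounds for $h_z$ and $h_{zz}$.

The function $p=u_x/\omega$ vanishes at $y=0$. It is bounded, because \eqref{new} implies $p_y\in L^\infty_{t,x}L^1_y$. So the change of variables is bi-Lipschitz at each time. Differentiation in $x$ at fixed $z$ is $\p_x-p\p_y$, whence
\begin{equation}\label{dict2}
h_x=hp_y,\qquad h_{xz}=h_zp_y+p_{yy},\qquad h_{xx}=h(p_y^2+p_{xy}-pp_{yy}).
\end{equation}
The weighted $H^1$ bound follows from \eqref{new} and $H^1\subset L^4$. By weak continuity it holds at every time, including $t=0$.

The function $g=h_x$ is a weak solution of
\begin{equation}\label{hx}
g_t+Vg_x=h^2(g_{zz}+bg_z)+qg,
\end{equation}
and $q$ is bounded. As $g,g_x,g_z\in L^2(\Omega)$, \eqref{par} gives $\cN_1(h)\le C$. In particular $q_x\in L^2(\Omega)$. The difference quotients of $g$ in $x$ solve \eqref{hx} with an additional source. This source is bounded in $L^2_{t,x}L^1_z\subset L^2_{t,x}H^{-1}_z$, because $h_x\in L^\infty_{t,x}L^2_z$ and $g_z,g_{zz},q_x\in L^2(\Omega)$. The energy estimate then gives $\cN_2(h)\le C$.
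\end{proof}

\begin{proof}[Proof of Lemma \ref{gev}]
Take $R=\sqrt m$ in \eqref{Em}. By \eqref{series}, $F_m$ is a polynomial in $B$ of degree at most $m$. Lagrange interpolation at $m+1$ equidistant points of $[B_0,2B_0]$ bounds each of its coefficients by $C^m$ in $\cX_{Km}$. Thus, for $j+k=m$ and $w=t^{2j+k}\chi^k(m+z^2)^{-\sigma m/2}$,
\begin{equation}\label{mixed}
\|w\,\p_x^j\p_z^kh(t)\|_{L^\infty}+\|w\,\p_x^j\p_z^kh_x(t)\|_{L^2_xH^1_z}\le C^mm! .
\end{equation}
This holds for almost every $t$, hence for every $t\in\,]0,T]$ since $h$ is continuous. For $z>0$, $\chi$ is comparable to $d(z)\jp z^\sigma$. Therefore
\begin{equation}\label{strip}
\|\nabla^{(0,m)}h\|_{L^\infty}\le C^{m+1}(m!)^{1+\sigma/2},\qquad
\|\nabla^\gamma h_x\|_{L^2_xL^\infty(0,z_0)}\le C_{z_0}^{|\gamma|+1}(|\gamma|!)^{1+\sigma/2}.
\end{equation}

For $z\ge1$ we use the decay of $h_x$. Let $\phi\in G^{3/2}$ be supported in $]-\frac12,\frac32[$ and equal to $1$ on $[0,1]$. For $n\ge1$ put $f_n=\phi(z-n)h_x$, and let $\|\cdot\|$ be the norm of $L^2_xH^1_z$. On the support of $f_n$ we have $|w_z|\le Cmw$. Since $3/2\le1+\sigma/2$, Lemma \ref{init} and \eqref{mixed} give, for some $c_2\ge C^{-1}$,
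\[
\|f_n\|\le Ce^{-6c_2n^\theta},\quad
\|(t^2\p_x)^jf_n\|\le C^{j+1}j!\,(j+n^2)^{\sigma j/2},\quad
\|(t\p_z)^kf_n\|\le C^{k+1}(k!)^{1+\sigma/2}.
\]
By H\"older's inequality on the Fourier side,
\[
\|\p_x^j\p_z^kf_n\|^3\le\|f_n\|\,\|\p_x^{3j}f_n\|\,\|\p_z^{3k}f_n\| .
\]
Moreover $n^{\sigma j}e^{-c_2n^\theta}\le C^j(j!)^{\sigma/\theta}$, and $\sigma/2\le\sigma/\theta$. Hence
\[
\|(t^2\p_x)^j(t\p_z)^kf_n\|\le C^{j+k+1}e^{-c_2n^\theta}((j+k)!)^s .
\]
Summing over $n$ and using \eqref{strip} with $z_0=1$, we obtain the first half of
\begin{equation}\label{both}
\|\jp z^2\nabla^\gamma h_x\|_{L^2_xL^\infty_z}+t\,\|\jp z^2\nabla^\gamma h_x\|_{L^\infty}\le C_1^{|\gamma|+1}(|\gamma|!)^s .
\end{equation}
The second half follows from the first and $\|f\|^2_{L^\infty_x}\le2\|f\|_{L^2_x}\|f_x\|_{L^2_x}$. We now take
\[
\Theta(x)=\sum_\gamma(2C_1)^{-|\gamma|}(|\gamma|!)^{-s}\sup_{z>0}\jp z^2|\nabla^\gamma h_x| .
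\]
The bound for $\nabla^{(j,k)}h$ follows from \eqref{strip} if $j=0$, and from \eqref{both} if $j\ge1$. On $0<z\le z_0$ we argue in the same way, using only \eqref{strip}.
\end{proof}

\section{Estimates for the nonlinear terms}\label{s5}

\begin{proof}[Proof of Proposition \ref{nonlin}]
Put $\zeta=z+\lambda Bt\chi$, $J=(1+\lambda Bt\chi')^{-1}$, $S=\lambda B\chi J\tilde h_z$ and
\[
Q=\sum_{k\ge1}\lambda^kt^{k-1}(B\chi)^{k+1}\frac{V^{(k+1)}}{(k+1)!}.
\]
The derivatives of $V$ are taken for $z\ne0$. The coefficients of $Q$ are locally Lipschitz, because $\chi(0)=0$. The appendix shows that, up to and including the order $\lambda^m$,
\begin{gather}
\lambda\p_\lambda\tilde h=\lambda t^2\tilde h_x+tS,\label{euler}\\
\begin{split}
\tilde h_t+V\tilde h_x+\frac{BV-2}t\,\lambda\p_\lambda\tilde h={}&-Q\,\lambda\p_\lambda\tilde h+(BV-1+tQ)S\\
&+\tilde h^2\Big(J^2\tilde h_{zz}+J\big(J_z+b(\zeta)\big)\tilde h_z+b'(\zeta)\tilde h\Big).
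\end{split}\label{full}
\end{gather}
Take the coefficients of $\lambda^m$ and multiply by $\mu^m$. The terms on the right of \eqref{full} that contain $h_m$ give exactly $\cM_mF_m$. Let $\cZ_m$ be the sum of the others, and let $S_m$ be $\mu^m$ times the $m$-th coefficient of $S$. This gives \eqref{system}.

Call a series $\sum\lambda^ka_k(t,z)$ admissible if $\|\mu^ka_k\|_{L^\infty_tW^{1,\infty}_z}\le C^{k+1}$. Sums and products of admissible series are admissible. We have $\mu\le\jp z^{-\sigma}$, $|\mu_z|\le\sigma\mu$, and $|\chi^{(l)}|\le C\jp z^\sigma$ for $l\le3$. Cauchy's inequalities on discs of radius $\jp z/4$ give
\[
|b^{(k)}|\le C^{k+1}k!\,\jp z^{-1-k},\qquad |U^{(k+1)}|\le C^{k+1}k!\,\jp z^{-\sigma-k}.
\]
Hence $V$, $\lambda\chi$, $J$, $J_z$, $Q$, $b(\zeta)$ and $\jp z^2b'(\zeta)$ are admissible.

It follows that $\cZ_m$ is a sum of terms
\[
\alpha_k\,nF_n,\qquad \alpha_kD_nF_n,\qquad \alpha_kF_iF_jD_n^lF_n\ \ (l=1,2),\qquad \alpha_k\jp z^{-2}F_iF_jF_n .
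\]
In each term the lower indices of $\alpha$ and $F$ add up to $m$, and $i,j,n<m$. Each type occurs once for each choice of indices. The coefficients $\alpha_k=\alpha_k(t,z)$ satisfy $\|\alpha_k\|_{\cA}\le C^{k+1}$.

By \eqref{p2} with $\tau=Kn$, or by Lemma \ref{init} if $n=0$,
\[
\|F_n\|_\cA+\|nF_n\|_{\cY_{Km}}+\|D_nF_n\|_{\cY_{Km}}+\|D_n^2F_n\|_{\cY_{Km}}\le CE_n\qquad(n<m).
\]
Also $\jp z^{-2}\in\cY_1$. Lemma \ref{prod} now bounds $\|\cZ_m\|_{\cY_{Km}}$ by the right side of \eqref{conv}.

Similarly, $S_m=\sum_{k=1}^m\alpha_kD_{m-k}F_{m-k}$ with $\|\alpha_k\|_{L^\infty_tW^{1,\infty}_z}\le C^{k+1}$. By \eqref{psi}, the two norms of $S_m$ in $\Gamma_m$ are at most $\sum_{k\ge1}C^{k+1}E_{m-k}$. The remaining term of $\Gamma_m$ is at most $CE_{m-1}$. This proves \eqref{conv}.

Finally, $\p_xF_{m-1}$ and each $D_nF_n$ with $n<m$ belong to $L^\infty_{t,x}L^2_z\cap L^\infty_xL^2_tH^1_z$. Their $x$-derivatives belong to $L^\infty_tL^2_{x,z}\cap L^2_{t,x}H^1_z$. So the second identity in \eqref{system} gives \eqref{weak}.
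\end{proof}

\section{Optimality of the Gevrey index}\label{s6}

We now prove Theorem \ref{sharp}. We first construct a shear flow with small ripples, around which the linearized equation damps high frequencies slowly. A category argument then transfers this to the nonlinear equation. In this section $T=1$, and constants do not depend on the index $j$.

We use the following form of the two-constants theorem \cite[Section 4.3]{Ra}. Let $I\subset\,]-1,1[$ be a nondegenerate compact interval, and let $\varrho<1$. There is $\nu\in\,]0,1[$ such that every bounded holomorphic function on the unit disc satisfies
\begin{equation}\label{two}
\sup_{|\zeta|\le\varrho}|f|\le\Big(\sup_I|f|\Big)^\nu\Big(\sup_{|\zeta|<1}|f|\Big)^{1-\nu}.
\end{equation}

\medskip
\noindent{\bf A periodic model.}
Let $n\ge1$ be an integer, $0<t_*\le1$ and $\beta=n/t_*$. Let $p(t,r)$ be the solution, $2\pi$-periodic in $r$, of
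\begin{equation}\label{model}
\begin{gathered}
p_t=(\p_r-i\beta t)^2p+Wp,\qquad p(0,\cdot)=1,\\
W=i\beta\eps e^{-t}\sin r+2\p_r^2\log(1-\eps e^{-t}\cos r).
\end{gathered}
\end{equation}
Put $P(\eps)=\frac1{2\pi}\int_0^{2\pi}e^{-inr}p(t_*,r)\,dr$.

\begin{lemma}\label{echo}
For $R\ge8$ there is $\eps\in[1/R,2/R]$ such that $|P(\eps)|\ge R^{-n}e^{-C\beta}$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
The function $p$ is holomorphic in $\eps$ for $|\eps|<1$. The energy estimate gives $|P|\le e^{C\beta}$ for $|\eps|\le1/2$. The coefficient of $\eps^l$ in $W$ is a trigonometric polynomial of degree $l$, whose coefficient of $e^{ilr}$ is
\[
w_l(t)=(\beta\delta_{l1}+2l)(e^{-t}/2)^l>0\qquad(l\ge1).
\]
By induction, the coefficient of $\eps^k$ in $p$ has degree at most $k$, and its coefficient $a_k(t)$ of $e^{ikr}$ solves
\[
a_k'=-(k-\beta t)^2a_k+\sum_{l=1}^kw_la_{k-l},\qquad a_k(0)=\delta_{k0}.
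\]
Thus all $a_k$ are nonnegative. Let $1\le k\le n$. On $[(k-1)/\beta,k/\beta]$ the damping rates of $a_{k-1}$ and $a_k$ are at most $1$, and $w_1\ge\beta/(2e)$. Hence
\[
a_k(k/\beta)\ge(2e)^{-1}e^{-1/\beta}a_{k-1}((k-1)/\beta),\qquad\text{so that}\qquad a_n(t_*)\ge e^{-1}(2e)^{-n}.
\]
The function $P(\eps)/\eps^n$ is therefore holomorphic, equals $a_n(t_*)$ at $0$, and is bounded by $2^ne^{C\beta}$ for $|\eps|\le1/2$. Apply \eqref{two} to it with $\eps=4\zeta/R$ and $I=[\frac14,\frac12]$, and recall that $n\le\beta$.
\end{proof}

\noindent{\bf The shear flow.}
Let $(t_j)_{j\ge1}$ be a sequence of rationals in $]0,1]$ that takes each such value infinitely often. Put
\[
R_j=10^j\pi,\qquad n_j=\lceil R_j^\theta/\log^2R_j\rceil,\qquad \beta_j=n_j/t_j .
\]
Let $\eps_j$ be given by Lemma \ref{echo}, and let $p_j$ and $P_j$ be the corresponding solution and value. Take $\varphi\in C_c^\infty(]\frac12,4[)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[1,3]$. Define
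\[
\omega_0(y)=\kappa\Big(\jp y^{-\sigma}+\sum_j\varphi(|y|/R_j)\big[R_j^{-\sigma}(1-\eps_j\cos y)-\jp y^{-\sigma}\big]\Big),
\]
with $\kappa$ chosen so that $\int_0^\infty\omega_0=1$. Let $\omega^\circ=e^{t\p_y^2}\omega_0$ and $u^\circ=\int_0^y\omega^\circ$. Then $u^\circ$ solves \eqref{prandtl} with $v=0$. Moreover $\omega^\circ$ is comparable to $\jp y^{-\sigma}$, and $|\p_y^k\omega^\circ|\le C_k\jp y^{-\sigma-1}$ for $k\ge1$. Its transform $h^\circ(t,z)$ under \eqref{crocco} is smooth, even and comparable to $1$, with $|\p_z^kh^\circ|\le C_k\jp z^{-1}$ for $k\ge1$.

Let $\mathcal D$ be the complex Banach space of functions $g_0(x,z)$, even in $z$, with norm $\|e^{\jp z^\theta}g_0\|_{H^7(\RR^2)}$.

\begin{lemma}\label{exist}
There are $r_0>0$ and a holomorphic map $g_0\mapsto g$ from $\{\|g_0\|_{\mathcal D}<r_0\}$ to $C_b(\overline\Omega)$, vanishing at $0$, such that $g(0)=g_0$, $|g|\le\frac12\inf h^\circ$, and $h=h^\circ+g$ solves \eqref{heq}. If $g_0$ is real, then $h$ defines through \eqref{crocco} a classical solution of \eqref{prandtl} that satisfies \eqref{mono} and \eqref{new}.
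\end{lemma}

\begin{proof}
Let $\mathcal W=H^1_tL^2_z\cap L^2_tH^2_z$. This space embeds in $L^\infty_tH^1_z$ and in the parabolic H\"older space $C^{1/4,1/2}$. Among functions even in $z$, consider
\[
\mathbb X=\jp z^{-1}\big(H^3_x\mathcal W\cap H^4_xL^2_tH^1_z\big),\qquad
\mathbb Y=\jp z^{-1}\big(H^3_xL^2_{t,z}\cap H^4_xL^2_tH^{-1}_z\big).
\]
The equation for $g$ is $g_t+Vg_x-\cM^\circ g=N(g)$. Here $\cM^\circ$ is the operator on the right of \eqref{hx} for $h=h^\circ$. The term $N(g)$ is a combination of $g\,\p_z^lg$ and $g^2\p_z^lg$, $l\le2$, with coefficients in $L^\infty_tW^{1,\infty}_z$.

Take the Fourier transform in $x$. The energy estimate for the linear part is uniform in $\xi$. We then use \eqref{par} with $i\xi V\hat g$ as a source. Conjugation by $\jp z$ adds only bounded lower order terms. So the linear problem has a bounded solution operator $\mathcal D\times\mathbb Y\to\mathbb X$. Next,
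\[
\|f_1f_2\p_z^lf_3\|_{L^2_{t,z}}\le C\prod_i\|f_i\|_{\mathcal W},\qquad
\|f_1f_2\p_z^lf_3\|_{H^{-1}_z}\le C\prod_i\|f_i\|_{H^1_z},
\]
and likewise for two factors. In the second bound we place the factor of highest $x$-frequency in $L^2_tH^1_z$ and the others in $\mathcal W$. Young's inequality in $\xi$ then shows that $N$ is a continuous polynomial map $\mathbb X\to\mathbb Y$. The holomorphic implicit function theorem gives the map $g_0\mapsto g\in\mathbb X$. It sends real data to real solutions.

Let $g_0$ be real. For $i\le2$, $\jp z\p_x^ig$ belongs to $(L^2\cap C_b)_xC^{1/4,1/2}$. We use the Schauder theorem for the Cauchy problem \cite[Chapter IV, Theorem 5.1]{LSU}: for a uniformly parabolic equation with coefficients in $C^{1/4,1/2}$, the $C^{5/4,5/2}$ norm of the solution is bounded by a constant times the $C^{5/2}$ norm of the datum plus the $C^{1/4,1/2}$ norm of the source. For each $x$, apply it first to $\jp zg$, using
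\[
g_t-h^2(g_{zz}+bg_z+b'g)=-Vg_x+(h+h^\circ)(h^\circ_z+bh^\circ)_z\,g,
\]
and then to $h_x$, using \eqref{hx}. We obtain
\[
|h_z|+|h_{zz}|\le C\jp z^{-1},\qquad h_x\in(L^2\cap L^\infty)_xC^{5/4,5/2}.
\]
By interpolation, $h_z$, $h_{zz}$ and $h_t$ are continuous. By the appendix and \eqref{dict1}, $u$ is a classical solution satisfying \eqref{mono}.

Finally let $\Phi=e^{-At}\min(\jp z^\theta,n)$. Since $\theta\le2$, we have $\Phi_z^2\le4\Phi=-4\Phi_t/A$. For large $A$, the energy estimate for \eqref{hx} with weight $e^{2\Phi}$ is therefore uniform in $n$. Hence $e^{c\jp z^\theta}h_x\in L^\infty_tL^2$ for some $c>0$. On each strip $k\le z\le k+1$, interpolate this with the bounds for $\p_x^2h_x$ and $\p_z^2h_x$. This gives $e^{c'\jp z^\theta}h_x\in L^\infty_tH^1$ for some $c'>0$. In particular $Y_x$ is bounded, and \eqref{new} follows from \eqref{dict2}.
\end{proof}

\noindent{\bf The test functionals.}
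We write $R=R_j$ and $r=y-2R$, and take $j$ large. Let $\eta_j=u^\circ(0,2R)$, $\xi_j=\beta_jR^\sigma/\kappa$ and
\[
\bar u(t,y)=\eta_j+\kappa R^{-\sigma}(r-\eps_je^{-t}\sin r).
\]
Both $\bar u$ and $u^\circ$ solve the heat equation, and they agree initially for $|r|\le R$. Hence
\begin{equation}\label{close}
|\p_y^k(u^\circ-\bar u)|\le Ce^{-R^2/C}\qquad(|r|\le R/2,\ \ 0\le t\le1,\ \ k\le3).
\end{equation}
Fix $\phi_0\in G^{3/2}$ supported in $]-1,1[$ with $\int\phi_0=1$. The function $\vartheta=1_{[0,2\pi]}*\phi_0$ satisfies $\sum_k\vartheta(r+2\pi k)=1$. Define $\Psi_j$ by
\[
\Psi_j(\bar u(t_j,y))=\vartheta(r)\,(1-\eps_je^{-t_j}\cos r).
\]
As a function of $R^\sigma(\eta-\eta_j)$, $\Psi_j(\eta)$ has uniformly bounded support and is uniformly of class $G^{3/2}$. Set
\[
\Lambda_j(g_0)=\iint_{\RR^2_+}\phi_0(x)e^{-i\xi_jx}\,\frac{\Psi_j(U(z))}{h(t_j,x,z)}\,dz\,dx .
\]
The integration in $z$ is over an interval of bounded length, on which $z$ is comparable to $R$. So the $\Lambda_j$ are holomorphic and uniformly bounded for $\|g_0\|_{\mathcal D}<r_0$. For real $g_0$,
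\begin{equation}\label{phys}
\Lambda_j(g_0)=\iint_{\RR^2_+}\phi_0(x)e^{-i\xi_jx}\,\Psi_j(u(t_j,x,y))\,dy\,dx .
\end{equation}

\begin{lemma}\label{lower}
Fix a rational $t_*\in\,]0,1]$. For all large $j$ with $t_j=t_*$, we have $\|\Lambda_j'(0)\|\ge e^{-CR_j^\theta}$.
\end{lemma}

\begin{proof}
Let $\dot g$ solve the linearization of \eqref{heq} at $h^\circ$. By the appendix, $f=U'(z)\dot g$, written in the variable $y$ given by $u^\circ(t,y)=U(z)$, solves
\begin{equation}\label{lin}
f_t+|u^\circ|f_x-f_{yy}=2(\log\omega^\circ)_{yy}f .
\end{equation}
Choose $f(0)=\phi_1(x)e^{i\xi_jx}\varphi(|y|/R)$, where $\phi_1\in C_c^\infty$ equals $1$ on $[-2,2]$. The corresponding datum $\dot g_0$ has norm at most $e^{CR^\theta}$ in $\mathcal D$ for large $j$. Since $0\le|u^\circ|\le1$, the energy estimate on $\{-2+t<x<2\}$ shows that $f=e^{i\xi_jx}F(t,y)$ for $|x|<1$, where
\[
F_t+i\xi_j|u^\circ|F-F_{yy}=2(\log\omega^\circ)_{yy}F,\qquad F(0)=\varphi(|y|/R).
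\]
Consequently
\begin{equation}\label{deriv}
\Lambda_j'(0)\dot g_0=-\int_0^\infty\frac{\Psi_j(u^\circ)F}{\omega^\circ}\Big|_{t=t_*}dy .
\end{equation}

By \eqref{model}, $\bar F=e^{-i\xi_j\eta_jt}e^{-i\beta_jtr}p_j(t,r)$ solves the same equation as $F$, with $\bar u,\bar u_y$ in place of $|u^\circ|,\omega^\circ$, and $\bar F(0)=1$. In Kato's inequality for the modulus, the imaginary potential drops out. The maximum principle thus gives $|F|+|\bar F|\le C$. As $\xi_j$ is at most a power of $R$, \eqref{close} gives
\[
(\p_t-\p_y^2-C)|F-\bar F|\le e^{-R^2/C}\qquad(|r|\le R/2),
\]
and $F=\bar F$ on this interval at $t=0$. Comparison with a multiple of
\[
e^{Ct}\big(te^{-R^2/C}+e^{R^2t/16-R^2/8}\cosh(Rr/4)\big)
\]
shows that $|F-\bar F|\le e^{-R^2/C'}$ for bounded $r$ and large $j$.

So, up to an error $e^{-R^2/C''}$, we may replace $u^\circ,\omega^\circ,F$ in \eqref{deriv} by $\bar u,\bar u_y,\bar F$. Since $\beta_jt_*=n_j$, the function $\bar F(t_*)$ is $2\pi$-periodic. The resulting integral therefore has modulus
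\[
\frac{R^\sigma}\kappa\Big|\int\vartheta(r)\bar F(t_*)\,dr\Big|=\frac{2\pi R^\sigma}\kappa|P_j| .
\]
By Lemma \ref{echo} and the choice of $n_j$, $|P_j|\ge e^{-o(R^\theta)}$. This dominates the error, because $\theta\le2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{sharp}}]
Let $\mathcal B$ be the open ball of radius $r_0/4$ centered at $0$ in the real part of $\mathcal D$. For rational $t_*\in\,]0,1]$ and integers $k\ge1$, let $\mathcal B_{t_*,k}$ be the relatively closed set of those $g_0\in\mathcal B$ for which
\[
|\Lambda_j(g_0)|\le\delta_j:=k\exp\big(-R_j^{\theta+1/k}\big)\qquad\text{whenever }t_j=t_* .
\]

Suppose that this set has an interior point $g_*$. For any $g_0\in\mathcal B$, the function $\zeta\mapsto\Lambda_j(g_*+\zeta(g_0-g_*))$ is holomorphic and uniformly bounded for $|\zeta|<3/2$. It is bounded by $\delta_j$ on a fixed real interval around $0$. By \eqref{two}, $|\Lambda_j|\le C\delta_j^\nu$ on all of $\mathcal B$. Taylor's formula at $0$ with step $\delta_j^{\nu/2}$ then gives $\|\Lambda_j'(0)\|\le C\delta_j^{\nu/2}$, which contradicts Lemma \ref{lower}. By Baire's theorem, some $g_0\in\mathcal B$ therefore lies in none of the sets $\mathcal B_{t_*,k}$. Let $u$ be the corresponding solution.

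Assume that the first inequality in \eqref{fail} holds for all $m\ge1$ at a rational time $t_*$. We may suppose that $3/2\le s<1+\sigma/\theta$. On the support of $\Psi_j(u)$, $y$ is comparable to $R$. There
\[
R^\sigma|\p_x^mu|\le R^\sigma L^m(m!)^s,\qquad R^\sigma|\p_x^mu|\le C_m,
\]
the second bound by Theorem \ref{main}. Given $\delta>0$, we use the first bound for $m\ge\sigma/\delta$ and the second otherwise. This gives $R^\sigma|\p_x^mu|\le(C_\delta R^\delta)^m(m!)^s$ for all $m\ge1$. By Fa\`a di Bruno's formula,
\[
|\p_x^m\Psi_j(u)|\le C(C_\delta R^\delta)^m(m!)^s .
\]
Integrating by parts $m$ times in \eqref{phys} and optimizing in $m$, we get
\[
|\Lambda_j(g_0)|\le C\exp\big(-c_\delta(\xi_jR^{-\delta})^{1/s}\big).
\]
Now $\xi_j\ge\kappa^{-1}R^{\sigma+\theta}/\log^2R$ and $(\sigma+\theta)/s>\theta$. Taking $\delta$ small, we find that $g_0\in\mathcal B_{t_*,k}$ for some $k$. This is a contradiction.

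Finally, the second family of inequalities in \eqref{fail} implies the first, with another $L$. Indeed, $u_x\in L^2_xH^1_y$ by \eqref{mono} and \eqref{new}, and
\[
\|\p_x^mu_x\|_{L^2_xH^{2/3}_y}\le C\|\p_x^{3m}u_x\|_{L^2}^{1/3}\|u_x\|_{L^2_xH^1_y}^{2/3},
\]
while $H^1_xH^{2/3}_y\subset L^\infty$.
\end{proof}

\section{Appendix}

\noindent{\bf The equation for $h$.}
Let $\omega=u_y=U'h$. Differentiating $u(t,x,Y)=U(z)$ gives $u_t=-\omega Y_t$ and $u_x=-\omega Y_x$. Moreover $v=\int_0^zU'Y_x\,dz'$ and $u_{yy}=\omega(h_z+bh)$. So \eqref{prandtl} is equivalent to
\begin{equation}\label{Yeq}
Y_t+UY_x-\int_0^zU'Y_x\,dz'=-(h_z+bh).
\end{equation}
At $z=0$ this reads $h_z=0$, since $b(0)=0$. Its $z$-derivative is
\[
(1/h)_t+U(1/h)_x=-(h_z+bh)_z,
\]
which is \eqref{heq} for $z>0$. Because $h_z$ vanishes at $z=0$, the even extension solves \eqref{heq} on the whole line. Conversely, a positive even classical solution of \eqref{heq} gives \eqref{Yeq} by integration.

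\medskip
\noindent{\bf The equation for $\tilde h$.}
Since $\chi$ is smooth, \eqref{series} defines a formal series $\tilde f$ for every distribution $f$. The chain rule gives
\[
\widetilde{f_x}=\tilde f_x,\qquad \widetilde{f_z}=J\tilde f_z,\qquad
\widetilde{f_t}=\tilde f_t-2\lambda t\tilde f_x-\lambda B\chi J\tilde f_z,\qquad \mathcal H\tilde f=0,
\]
where $\mathcal H=\lambda\p_\lambda-\lambda t^2\p_x-\lambda Bt\chi J\p_z$. The last identity is \eqref{euler}. Consider
\[
\mathcal R=\sum_n\lambda^n\mathcal R_n=\widetilde{h_t}+V(\zeta)\widetilde{h_x}-\tilde h^2\big(\widetilde{h_{zz}}+b(\zeta)\widetilde{h_z}+b'(\zeta)\tilde h\big),
\]
where $V(\zeta)=V+\lambda BtV+\lambda t^2Q$; here we used $\chi V'=V$.

The derivation $\mathcal H$ annihilates every factor in $\mathcal R$, so $\mathcal H\mathcal R=0$. This expresses $m\mathcal R_m$ through first derivatives of $\mathcal R_0,\dots,\mathcal R_{m-1}$. At order $m$, the computation uses Leibniz' rule only once, on the terms $\p_xh_n$ and $h_ih_j\p_z^lh_n$ ($l\le2$ and $i,j,n<m$) multiplied by locally Lipschitz coefficients. It is valid when $E_0,\dots,E_{m-1}$ are finite, because $H^1_{\rm loc}$ multiplies $H^{-1}_{\rm loc}$ in one variable. Since $\mathcal R_0=0$ by \eqref{heq}, we obtain $\mathcal R_n=0$ for all $n\le m$. That is, up to order $m$,
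\[
\tilde h_t+V\tilde h_x+\Big(\frac{BV-2}t+Q\Big)\lambda t^2\tilde h_x
=S+\tilde h^2\big(J\p_z(J\tilde h_z)+b(\zeta)J\tilde h_z+b'(\zeta)\tilde h\big).
\]
Substituting $\lambda t^2\tilde h_x=\lambda\p_\lambda\tilde h-tS$ gives \eqref{full}.

\medskip
\noindent{\bf The linearized equation.}
In the variable $\eta=U(z)$, the function $w=U'h$ solves Crocco's equation $w_t+|\eta|w_x=w^2w_{\eta\eta}$. Its linearization at the shear flow is
\[
\dot w_t+|\eta|\dot w_x=w^2\dot w_{\eta\eta}+2ww_{\eta\eta}\dot w .
\]
Let $f(t,x,y)=\dot w(t,x,u^\circ(t,y))$. Since $u^\circ_t=u^\circ_{yy}$, we have $f_t-f_{yy}=\dot w_t-w^2\dot w_{\eta\eta}$. Also $ww_{\eta\eta}=(\log\omega^\circ)_{yy}$. This gives \eqref{lin}.

\end{document}
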